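\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\makeatletter
\renewcommand{\@biblabel}[1]{#1.\hfill}
\makeatother

\begin{document}

\centerline{\bf On an elementary proof of the Skitovich--Darmois theorem}
\centerline{\bf for the group of $p$-adic numbers}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\xi_1$ and $\xi_2$ be independent $p$-adic random variables, and let
$\alpha$ be a nonzero $p$-adic number. G.M.~Feldman determined, in terms of
$\alpha$, when the independence of $\xi_1+\xi_2$ and $\xi_1+\alpha\xi_2$
forces both distributions, or at least one of them, to be a shift of a Haar
distribution. We give a short proof of his theorem which uses neither
characteristic functions nor any earlier characterization theorem. It
compares in two ways the probability that two independent copies of a random
variable fall into the same ball.
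\end{abstract}

\bigskip

\section{Introduction}

By the Skitovich--Darmois theorem, independent real random variables must be
Gaussian if two linear forms in them, with all coefficients nonzero, are
independent (\cite[Ch.~3]{KLR}). On a totally disconnected Abelian group the
part of the Gaussian distributions is taken by the idempotent ones, that is,
by the shifts of Haar distributions of compact subgroups. For two random
variables, analogues of the theorem were obtained by Feldman for finite
groups \cite{Fe1}, and by Feldman and Graczyk for a class of compact totally
disconnected groups \cite{FeGra1} and for discrete groups \cite{FeGra2}. The
monograph \cite{Fe2} gives an account of this theory.

The group $\Omega_p$ of $p$-adic numbers was treated by Feldman in
\cite{Fe3}. Here the answer for the forms $L_1=\xi_1+\xi_2$ and
$L_2=\xi_1+\alpha\xi_2$ depends on the $p$-adic valuation $k$ of $\alpha$
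(Theorem~1 below). The proof in \cite{Fe3} studies the functional equation for
the characteristic functions. After symmetrization, the problem is reduced to
a compact subgroup. The case $k=0$ is then deduced from the theorem of
\cite{FeGra1}. For $|k|=1$ the equation is analysed along orbits in the group
$\mathbb Z(p^\infty)$, and for $|k|\ge2$ a counterexample is verified in five
cases. Myronyuk \cite{My} follows the same scheme for three forms in three
variables. We know of no other proof of the theorem.

In this article we prove the whole theorem by a different method. Fix a
radius, and let $q(\xi)$ be the probability that $\xi$ and an independent copy
of $\xi$ lie in the same ball of this radius. For $k\ge0$ the independence of
$L_1$ and $L_2$ gives $q(\xi_1)q(\xi_2)\le q(L_1)q(L_2)$. But adding an
independent summand cannot increase $q$, so the opposite inequality holds too.
The case of equality yields one chain of inclusions, from which the statements
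for $k=0$ and $|k|=1$ are read off. The counterexample is checked by one change
of variables. The only tools are the description of the closed subgroups of
$\Omega_p$ and the uniqueness of the Haar distribution.

Some of the ideas have precedents. Lemma~1 is the quadratic version of the
standard fact that an independent summand cannot decrease Shannon entropy. Tao
\cite[\S5]{Tao} uses the case of equality in that fact to obtain translation
invariance, and Lau and Nair \cite{LN} use entropy to prove extremal properties
of Haar distributions on finite groups. We work with $q$ because the entropy of
the partition into balls may be infinite. A two-sided count of dimensions of
subgroups of a finite character group, similar in spirit to Lemma~2, occurs in
Mazur \cite[\S2]{Ma}. The distributions in our counterexample are, up to
scaling, those that Feldman uses for $k=2$. They turn out to serve for all
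$k\ge2$.

\section{Definitions and notation}

We keep the notation of \cite{Fe3} where possible. Let $X$ be a second
countable locally compact Abelian group. We write $E_x$ for the unit mass at
$x\in X$, $m_K$ for the Haar distribution of a compact subgroup $K$, and $I(X)$
for the set of all distributions $m_K*E_x$. For a probability distribution
$\mu$ on $X$, let $\sigma(\mu)$ be its support, and put
$$
K(\mu)=\{x\in X:\ \mu*E_x=\mu\}.
$$
This is a subgroup of $X$. It is closed because $x\mapsto\mu*E_x$ is weakly
continuous. Since $\sigma(\mu)+K(\mu)=\sigma(\mu)$, we have
$K(\mu)\subset\sigma(\mu)$ whenever $0\in\sigma(\mu)$. Inclusions are not
assumed to be strict.

\section{The main theorem}

Let $p$ be a prime, $\Delta_p\subset\Omega_p$ the ring of $p$-adic integers,
and $\Delta_p^0$ the set of its units (see \cite[\S10]{HeRo}). The topological
automorphisms of $\Omega_p$ are the multiplications by the numbers
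$\alpha=p^kc$, where $k\in\mathbb Z$ and $c\in\Delta_p^0$. Put
$\Lambda_n=p^n\Delta_p$, $n\in\mathbb Z$. The cosets of these compact open
subgroups are called balls. Every open set is a countable disjoint union of
balls, so a distribution is determined by its values on balls.

Since $\mathbb Z$ is dense in $\Delta_p$, a closed subgroup of $\Omega_p$ that
contains $x$ contains $x\Delta_p$. Hence the closed subgroups are $\{0\}$, the
$\Lambda_n$, and $\Omega_p$. No probability distribution $\mu$ is invariant
under all of $\Omega_p$, because $\Delta_p$ has infinitely many cosets. Thus
$K(\mu)$ is $\{0\}$ or one of the $\Lambda_n$. In particular it is compact, and
by the uniqueness of the Haar distribution
\begin{equation}\label{haar}
\sigma(\mu)=K(\mu)\quad\Longrightarrow\quad\mu=m_{K(\mu)}.
\end{equation}

\bigskip

{\bf Theorem 1} (Feldman \cite{Fe3}) {\it Let $X=\Omega_p$ and $\alpha=p^kc$,
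where $k\in\mathbb Z$, $c\in\Delta_p^0$. For independent $X$-valued random
variables $\xi_1,\xi_2$ with distributions $\mu_1,\mu_2$, put
$L_1=\xi_1+\xi_2$ and $L_2=\xi_1+\alpha\xi_2$.

$1.$ Suppose that $L_1$ and $L_2$ are independent.

$1(i)$ For $k=0$, both $\mu_1$ and $\mu_2$ belong to $I(X)$. If in addition
$c\equiv1\pmod p$, then both are degenerate.

$1(ii)$ For $|k|=1$, at least one of $\mu_1,\mu_2$ belongs to $I(X)$.

$2.$ For $|k|\ge2$, one can choose $\mu_1,\mu_2\notin I(X)$ so that $L_1$ and
$L_2$ are independent.}

\bigskip

The proof rests on two lemmas. For a random variable $\xi$ with values in
$\Omega_p$ and for $n\in\mathbb Z$, put
$$
q_n(\xi)={\bf P}(\xi-\xi'\in\Lambda_n)
=\sum_{C\in\Omega_p/\Lambda_n}{\bf P}(\xi\in C)^2,
$$
where $\xi'$ is an independent copy of $\xi$. The sum is countable, and
$0<q_n(\xi)\le1$.

\bigskip

{\bf Lemma 1} {\it Let $\xi$ and $\eta$ be independent $\Omega_p$-valued random
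variables with distributions $\mu$ and $\nu$, and let $0\in\sigma(\nu)$. Then
$q_n(\xi+\eta)\le q_n(\xi)$ for all $n$. If equality holds for all $n$, then
$\sigma(\nu)\subset K(\mu)$.}

\bigskip

{\it Proof} For $D\in\Omega_p/\Lambda_n$ define a vector
$a_D\in\ell^2(\Omega_p/\Lambda_n)$ by $a_D(C)=\mu(C-D)$. Then
$\|a_D\|^2=q_n(\xi)$ for every $D$, and
${\bf P}(\xi+\eta\in C)=\sum_D\nu(D)a_D(C)$. Expanding the squares, we get
$$
\frac12\sum_{D,D'}\nu(D)\nu(D')\|a_D-a_{D'}\|^2
=q_n(\xi)-\Big\|\sum_D\nu(D)a_D\Big\|^2=q_n(\xi)-q_n(\xi+\eta).
$$
This proves the inequality. Suppose that equality holds for all $n$, and let
$x\in\sigma(\nu)$. The balls $D=x+\Lambda_n$ and $D'=\Lambda_n$ have positive
$\nu$-measure, so $a_D=a_{D'}$. Hence $\mu(C-x)=\mu(C)$ for every ball $C$,
that is, $x\in K(\mu)$. $\Box$

\bigskip

{\bf Lemma 2} {\it In the notation of Theorem $1$, let $k\ge0$, let $L_1$ and
$L_2$ be independent, and let $0\in\sigma(\mu_j)$, $j=1,2$. Then
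$\sigma(\mu_1)\subset K(\mu_2)$ and $\alpha\sigma(\mu_2)\subset K(\mu_1)$.}

\bigskip

{\it Proof} Let $(\xi_1',\xi_2')$ be an independent copy of $(\xi_1,\xi_2)$,
and let $L_1',L_2'$ be the corresponding forms. Since
$\alpha\Lambda_n\subset\Lambda_n$,
$$
\{\xi_1-\xi_1'\in\Lambda_n\}\cap\{\xi_2-\xi_2'\in\Lambda_n\}\ \subset\
\{L_1-L_1'\in\Lambda_n\}\cap\{L_2-L_2'\in\Lambda_n\}.
$$
On each side the two events are independent. Therefore
$$
q_n(\xi_1)q_n(\xi_2)\le q_n(L_1)q_n(L_2).
$$
On the other hand, Lemma~1 gives
$$
q_n(L_1)=q_n(\xi_2+\xi_1)\le q_n(\xi_2),\qquad
q_n(L_2)=q_n(\xi_1+\alpha\xi_2)\le q_n(\xi_1).
$$
All these numbers are positive, so the last two inequalities are equalities for
every $n$. The second part of Lemma~1 now gives both inclusions. $\Box$

\bigskip

{\it Proof of Theorem 1} The forms $L_1$ and $L_2$ are independent if and only
if $\xi_2+\xi_1$ and $\alpha^{-1}L_2=\xi_2+\alpha^{-1}\xi_1$ are. So
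interchanging $\xi_1$ and $\xi_2$ replaces $k$ by $-k$, and we may take
$k\ge0$.

In Statement~1 we may also take $0\in\sigma(\mu_j)$, $j=1,2$, since shifting
the $\xi_j$ only adds constants to $L_1$ and $L_2$. Put $K_j=K(\mu_j)$. Then
$K_j\subset\sigma(\mu_j)$, and Lemma~2 gives the chain
\begin{equation}\label{chain}
p^kK_2=\alpha K_2\ \subset\ \alpha\sigma(\mu_2)\ \subset\ K_1\ \subset\
\sigma(\mu_1)\ \subset\ K_2.
\end{equation}

\medskip

{\it Statement $1(i)$} For $k=0$ the two ends of (\ref{chain}) coincide. Hence
$\sigma(\mu_1)$, $\sigma(\mu_2)$, $K_1$ and $K_2$ are one and the same group
$K$, and $\mu_1=\mu_2=m_K$ by (\ref{haar}).

Now $L_1$ has distribution $m_K$, while $L_2$ is independent of $L_1$ and lies
in $K$ almost surely. So $L_1-L_2$ has distribution $m_K$. If
$c\equiv1\pmod p$, then $L_1-L_2=(1-c)\xi_2\in pK$ almost surely. Thus
$K\subset pK$, which forces $K=\{0\}$.

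\medskip

{\it Statement $1(ii)$} For $k=1$ the group $K_1$ lies between $pK_2$ and
$K_2$. The index of $pK_2$ in $K_2$ is $p$ or $1$, so $K_1$ is one of the two
ends of (\ref{chain}). If $K_1=K_2$, then $\sigma(\mu_1)=K_1$. If
$K_1=\alpha K_2$, then $\sigma(\mu_2)=K_2$. By (\ref{haar}), $\mu_1\in I(X)$ in
the first case and $\mu_2\in I(X)$ in the second.

\medskip

{\it Statement $2$} Let $k\ge2$, and put
$$
\mu_1=\tfrac12(m_{\Lambda_1}+m_{\Lambda_2}),\qquad
\mu_2=\tfrac12(m_{\Lambda_0}+m_{\Lambda_1}).
$$
Each $\mu_j$ differs from the Haar distribution of the group $\sigma(\mu_j)$,
so $\mu_j\notin I(X)$. Let $\rho_j$ be the locally constant density of $\mu_j$
with respect to $m_{\Lambda_0}$. The function $\rho_1$ is $\Lambda_2$-invariant
and vanishes outside $\Lambda_1$, and $\rho_2$ is $\Lambda_1$-invariant. It
follows that
\begin{equation}\label{dens}
\rho_1(x_1)\rho_2(x_2)=\rho_2(x_1+x_2)\,\rho_1(x_1+\alpha x_2),
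\qquad x_1,x_2\in\Lambda_0.
\end{equation}
Indeed, $\alpha x_2\in\Lambda_2$, so $\rho_1(x_1+\alpha x_2)=\rho_1(x_1)$. If
this value is nonzero, then $x_1\in\Lambda_1$, so $\rho_2(x_1+x_2)=\rho_2(x_2)$.

The map $(x_1,x_2)\mapsto(x_1+x_2,\,x_1+\alpha x_2)$ has determinant
$\alpha-1\in\Delta_p^0$. It is therefore a topological automorphism of the
compact group $\Lambda_0\times\Lambda_0$ and preserves its Haar distribution.
By (\ref{dens}), the vector $(L_1,L_2)$ has density $\rho_2(t_1)\rho_1(t_2)$,
so $L_1$ and $L_2$ are independent. This completes the proof of Theorem~1.
$\Box$

\bigskip

The same argument describes all the distributions that can occur. We state the
result for $k\ge0$, omitting the case $\alpha\equiv1\pmod p$, which is settled
by Statement~$1(i)$.

\bigskip

{\bf Corollary 1} {\it In the notation of Theorem $1$, let $k\ge0$ and
$\alpha\not\equiv1\pmod p$, and suppose that $\mu_1$ and $\mu_2$ are not both
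degenerate. Then $L_1$ and $L_2$ are independent if and only if there are
integers $n\le m\le n+k$ such that, after suitable shifts, $\mu_1$ is
concentrated on $\Lambda_m$ and $\Lambda_{n+k}$-invariant, and $\mu_2$ is
concentrated on $\Lambda_n$ and $\Lambda_m$-invariant.}

\bigskip

{\it Proof} Let the forms be independent. If $K_1=\{0\}$, then (\ref{chain})
gives $\sigma(\mu_2)=K_2=\sigma(\mu_1)=\{0\}$, which is excluded. So we can
write $K_1=\Lambda_{n+k}$ and $K_2=\Lambda_m$, and (\ref{chain}) is the required
assertion. Conversely, distributions of the stated form have locally constant
densities with respect to $m_{\Lambda_n}$. The proof of independence in
Statement~2 applies to them with $\Lambda_n,\Lambda_m,\Lambda_{n+k}$ in place
of $\Lambda_0,\Lambda_1,\Lambda_2$. $\Box$

\bigskip

{\bf Remark 1} As observed in \cite{Fe3}, general forms
$\alpha_1\xi_1+\alpha_2\xi_2$ and $\beta_1\xi_1+\beta_2\xi_2$ with nonzero
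coefficients require nothing new. One applies Theorem~1 to the random variables
$\alpha_1\xi_1$ and $\alpha_2\xi_2$ with
$\alpha=\alpha_1\beta_2/(\alpha_2\beta_1)$.

\bigskip

{\bf Remark 2} Let $X$ be a countable discrete Abelian group and $\alpha$ any
automorphism of $X$. The proofs of both lemmas remain valid with the single
subgroup $\{0\}$ in place of the $\Lambda_n$. They give the inclusions in
(\ref{chain}) from $\alpha K_2$ to $K_2$. The group $K_2$ is now finite, so all
these inclusions are equalities, and $\mu_1,\mu_2\in I(X)$. Thus the method
also proves the theorems on finite and discrete groups from \cite{Fe1} and
\cite{FeGra2}.

\begin{thebibliography}{99}

\bibitem{Fe1} G.M. Feldman, More on the Skitovich--Darmois theorem for finite
Abelian groups, Theory Probab. Appl. {\bf 45} (2001), 507--511.

\bibitem{Fe2} G.M. Feldman, Functional Equations and Characterization Problems
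on Locally Compact Abelian Groups, European Mathematical Society, Z\"urich,
2008.

\bibitem{Fe3} G.M. Feldman, On the Skitovich--Darmois theorem for the group of
$p$-adic numbers, arXiv:1307.8284 (2013).

\bibitem{FeGra1} G.M. Feldman, P. Graczyk, On the Skitovich--Darmois theorem
for compact Abelian groups, J. Theoret. Probab. {\bf 13} (2000), 859--869.

\bibitem{FeGra2} G.M. Feldman, P. Graczyk, On the Skitovich--Darmois theorem
for discrete Abelian groups, Theory Probab. Appl. {\bf 49} (2005), 527--531.

\bibitem{HeRo} E. Hewitt, K.A. Ross, Abstract Harmonic Analysis, Vol.~1,
Springer, Berlin, 1963.

\bibitem{KLR} A.M. Kagan, Yu.V. Linnik, C.R. Rao, Characterization Problems in
Mathematical Statistics, Wiley, New York, 1973.

\bibitem{LN} C.W. Lau, C. Nair, An extension of the unified Brascamp--Lieb and
the entropy power inequality to finite Abelian groups, preprint, The Chinese
University of Hong Kong.

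\bibitem{Ma} I.P. Mazur, The Skitovich--Darmois theorem for finite Abelian
groups, arXiv:1106.4134 (2011).

\bibitem{My} M. Myronyuk, Independent linear forms on the group $\Omega_p$,
arXiv:1711.10387 (2017).

\bibitem{Tao} T. Tao, Sumset and inverse sumset theorems for Shannon entropy,
arXiv:0906.4387 (2009).

\end{thebibliography}

\end{document}
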